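\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[4]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\prof}{prof}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Min-Wise Independent Families and Exactly Balanced Data Placement with Order-Optimal Sub-packetization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to a constant factor, the smallest size of an exactly min-wise independent family of permutations of $N$ elements whose members may have unequal probabilities. In storage terms, a file is cut into packets, each packet ranks the $N$ servers and resides at its first active server, and the load must be exactly balanced for every set of active servers. With equal-size packets, the optimal sub-packetization is known to be $\lcm(1,\ldots,N)$. With unequal-size packets, Broder, Charikar, Frieze and Mitzenmacher proved in 1998 that it lies between $\Omega(\sqrt N\,2^N)$ and $O(N2^N)$. We close this gap by showing that the optimum is $\Theta(\sqrt N\,2^N)$. We first express the problem as finding a sparsest decomposition of a flow on the Boolean lattice. Then, division with remainder is used to turn a decomposition with signed weights and bounded congestion into a valid placement. Next, a notion called \emph{label design} is introduced, which specifies such a signed decomposition by local conditions. Finally, we construct a label design with bounded width and defect $O(\sqrt N\,2^N)$. The saving depends on the prescribed loads: for servers with generic unequal capacities, exactly $(N-2)2^{N-1}+2$ packets are needed.
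\end{abstract}

\begin{IEEEkeywords}
Min-wise independent permutations, consistent placement, sub-packetization, unequal-size packets, flow decomposition, label design.
\end{IEEEkeywords}

\section{Introduction}
Servers in a distributed storage system join and leave over time, and the system should stay balanced while moving little data. A standard solution gives each packet its own ranking of the servers and stores it at the first server that is active \cite{Karger,Thaler}. When a server leaves, only its own packets move. The load is exactly balanced for every set of active servers if and only if the rankings form a \emph{min-wise independent} family of permutations. This notion was introduced by Broder, Charikar, Frieze and Mitzenmacher \cite{BCFM} for estimating the similarity of documents, and it has since become a basic tool in hashing and derandomization. The size of the family is the number of packets, i.e., the \emph{sub-packetization}.

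The trivial family consists of all $N!$ permutations. It was observed in \cite{BCFM} that, under the uniform distribution, the size of a min-wise independent family is divisible by $\lcm(1,\ldots,N)=e^{N+o(N)}$, and a family of size below $4^N$ was constructed there. Takei, Itoh and Shinozaki \cite{TIS} then attained $\lcm(1,\ldots,N)$, which settled the uniform case. Broder \emph{et al.} also considered \emph{biased} families, whose members have arbitrary probabilities. For these, they proved a lower bound $\Omega(\sqrt N\,2^N)$, and obtained an upper bound $N2^{N-1}-1$ from a basic solution of a linear program. Later work treated approximate families \cite{Indyk} and families that are balanced only on small sets \cite{MS,TIT}. To the best of our knowledge, the order of neither bound for exact biased families has been improved.

A related problem appears in storage constrained private information retrieval (SC-PIR). Zhu, Yan, Tang and Miao \cite{ZYTM} reduced the optimal sub-packetization of capacity-achieving linear schemes to finding a sparsest nonnegative solution of a system of load equations. They showed that equal-size packets are subject to a divisibility constraint, and that unequal-size packets escape it. Their greedy construction resembles the Euclidean algorithm: it repeats one piece as often as possible and then deals with the remainder. Their system has $N$ equations and a fixed set of servers.

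In this paper, we carry this idea over to min-wise independence, where the number of equations is exponential and all sets of servers must be served by the same packets. Our placement consists of many pieces of a common size together with a small number of unequal remainders. The main task is to make each remainder useful in about $\sqrt N$ levels of the Boolean lattice at once. The contributions are as follows.
\begin{enumerate}
\item We prove that the smallest biased min-wise independent family has size $\Theta(\sqrt N\,2^N)$ (Theorem \ref{thm:main}). The upper bound improves that of \cite{BCFM} by a factor of order $\sqrt N$.
\item We give a generic transformation from signed solutions of the load equations to valid placements (Theorem \ref{thm:signed}), and introduce label designs to construct such solutions (Theorems \ref{thm:label} and \ref{thm:design}).
\item Two short arguments complement the construction. The counting bound of \cite{BCFM} can be raised by a factor $2-o(1)$ (Theorem \ref{thm:lower}), and the linear programming bound is exact for generic unequal capacities (Theorem \ref{thm:generic}).
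\item As an application, we obtain one storage rule that supports a capacity-achieving SC-PIR scheme for every sufficiently large set of active servers (Corollary \ref{cor:pir}).
\end{enumerate}

Section \ref{sec:model} formulates the problem, and Section \ref{sec:lower} gives the lower bounds. Section \ref{sec:signed} presents the transformation from signed solutions. Label designs are defined in Section \ref{sec:label} and constructed in Section \ref{sec:construction}. Section \ref{sec:conclusion} concludes the paper, and the Appendix contains two technical proofs.

We use the following notation.
\begin{itemize}
\item For integers $a\le b$, $[a:b]=\{a,a+1,\ldots,b\}$.
\item $(y)_d=y(y-1)\cdots(y-d+1)$ is the falling factorial, and $y^+=\max\{y,0\}$.
\item $\mathbf 1(\cdot)$ is the indicator of a statement, and $\mathbf 1_P$ is the indicator vector of a set $P$.
\item All constants in $O(\cdot)$ and $\Theta(\cdot)$ are absolute, and $o(1)$ refers to $N\to\infty$.
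\end{itemize}

\section{System Model}\label{sec:model}
Consider $N\ge3$ servers indexed by $[1:N]$. The system operates in two phases.

\textbf{Partition Phase:} A file is cut into $F$ packets of normalized sizes $\alpha_1,\ldots,\alpha_F>0$, where $\sum_i\alpha_i=1$. Packet $i$ is given a linear order $\pi_i$ of the servers. We call $(\alpha_i,\pi_i)_{i\in[1:F]}$ a \emph{placement}, and $F$ its sub-packetization.

\textbf{Assignment Phase:} A nonempty set $\mathcal A\subseteq[1:N]$ of servers is active. Packet $i$ is stored at the first element of $\mathcal A$ in the order $\pi_i$. Hence the load of server $x\in\mathcal A$ is
\[
\ell(x,\mathcal A)=\sum_{i=1}^F\alpha_i\,\mathbf 1(x\text{ is first in }\mathcal A\text{ under }\pi_i).
\]

\begin{Definition}[Balanced Placement]
A placement is \emph{balanced} if $\ell(x,\mathcal A)=1/|\mathcal A|$ for all $x\in\mathcal A\subseteq[1:N]$. The smallest sub-packetization of a balanced placement is denoted by $F^*(N)$.
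\end{Definition}

Reading $\alpha_i$ as the probability of $\pi_i$, a balanced placement is exactly a biased min-wise independent family in the sense of \cite{BCFM}.

\begin{Remark}
Orders describe all rules that move data only when necessary. Suppose that a packet is stored at $c(\mathcal A)\in\mathcal A$, and that $c(\mathcal A')=c(\mathcal A)$ whenever $c(\mathcal A)\in\mathcal A'\subseteq\mathcal A$. List the servers by repeatedly applying $c$ to the set of those not yet listed. Then $c(\mathcal A)$ is the first element of $\mathcal A$ in this list.
\end{Remark}

Our objective is to determine the order of growth of $F^*(N)$.

\section{A Lower Bound on Sub-packetization of Balanced Placements}\label{sec:lower}
We view the Boolean lattice as a directed graph. Its vertices are the subsets $X\subseteq[1:N]$. For every $x\notin X$, there is an edge $e=(X,x)$ from $X$ to $X\cup\{x\}$, whose \emph{level} is $|X|$. A \emph{path} is a directed path with at least one edge, identified with its edge set. A \emph{chain} is a path from $\emptyset$ to $[1:N]$, so chains correspond to linear orders. Level $j\in[0:N-1]$ has
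\[
m_j=N\binom{N-1}{j}
\]
edges. By Stirling's formula,
\begin{equation}\label{eq:mstar}
m^*\triangleq\max_j m_j=(1+o(1))\sqrt{\frac{N}{2\pi}}\;2^N .
\end{equation}
Put $u_j=1/m_j$, and define the \emph{uniform flow} $u$ by $u(e)=u_j$ for every edge $e$ of level $j$. Thus $u(e)$ is the probability that a uniformly random chain contains $e$.

\subsection{Necessary and Sufficient Condition for Balance}
The following characterization is known; see \cite{BCFM}, and \cite{Fiorini} for the flow viewpoint. We include its short proof.

\begin{Lemma}\label{lem:flow}
A placement with chains $C_1,\ldots,C_F$ is balanced if and only if $\sum_i\alpha_i\mathbf 1_{C_i}=u$.
\end{Lemma}
\begin{IEEEproof}
Let $f=\sum_i\alpha_i\mathbf 1_{C_i}$. Server $x$ is first in $\mathcal A$ precisely when the set of its predecessors avoids $\mathcal A$. Therefore,
\[
\ell(x,\mathcal A)=\sum_{X\subseteq[1:N]\setminus\mathcal A}f(X,x).
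\]
For fixed $x$, the set $[1:N]\setminus\mathcal A$ runs over all subsets of $[1:N]\setminus\{x\}$. By M\"obius inversion, the loads and $f$ determine each other. The uniform distribution on all orders is balanced and has $f=u$, which proves the claim.
\end{IEEEproof}

Hence $F^*(N)$ is the optimal value of the following problem.

\begin{Definition}
\textbf{Problem 1} is to find nonnegative numbers $\alpha_C$, indexed by the chains $C$, that solve
\[
\min\ \sum_C\mathbf 1(\alpha_C>0)\qquad\text{s.t.}\quad\sum_C\alpha_C\mathbf 1_C=u .
\]
\end{Definition}

\subsection{Lower Bound on Sub-packetization}
Each chain has exactly one edge of each level, so $F^*(N)\ge m^*$. This is the counting argument of \cite{BCFM}. Comparing two levels gives slightly more.

\begin{Theorem}\label{thm:lower}
If $m_j<m^*$, then $F^*(N)\ge2m_j$. In particular, $F^*(N)\ge(\sqrt{2/\pi}-o(1))\sqrt N\,2^N$.
\end{Theorem}
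\begin{IEEEproof}
Every chain contains an edge $e$ with $u(e)=1/m^*$, so every packet has size at most $1/m^*$. An edge of level $j$ carries $1/m_j>1/m^*$, and therefore lies on at least two of the chains. Different edges of level $j$ lie on different chains. For the last claim, take $j=\lfloor(N-1)/2\rfloor-1$ and use \eqref{eq:mstar}.
\end{IEEEproof}

\subsection{Servers with Unequal Capacities}
Suppose for the moment that the servers have capacities $c_1,\ldots,c_N>0$, and that we require $\ell(x,\mathcal A)=c_x/c(\mathcal A)$, where $c(\mathcal A)=\sum_{y\in\mathcal A}c_y$. The next theorem shows that an argument valid for all capacities cannot improve the order $N2^N$.

\begin{Theorem}\label{thm:generic}
For any capacities, these loads are achievable with $(N-2)2^{N-1}+2$ packets or fewer. If $c_1,\ldots,c_N$ are algebraically independent over $\mathbb Q$, then fewer packets do not suffice.
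\end{Theorem}
\begin{IEEEproof}
It is enough to impose $\sum_i\alpha_i=1$ and the load equations with $x\ne\max\mathcal A$. The number of these equations is
\[
1+\sum_{\mathcal A\ne\emptyset}(|\mathcal A|-1)=(N-2)2^{N-1}+2.
\]
They have a nonnegative solution, obtained by ordering the servers according to independent exponential random variables of rates $c_x$. As in \cite{BCFM}, a basic feasible solution gives the upper bound.

Conversely, each right-hand side is a sum of packet sizes. So it suffices to show that the right-hand sides are linearly independent over $\mathbb Q$. A linear relation among them has the form
\[
a+\sum_{|\mathcal A|\ge2}\frac{g_{\mathcal A}(c)}{c(\mathcal A)}=0,
\]
where $g_{\mathcal A}$ is a rational linear form in the $c_x$ with $x\in\mathcal A\setminus\{\max\mathcal A\}$. By algebraic independence, this is an identity of rational functions. The denominators are pairwise non-proportional linear forms, so $c(\mathcal A)$ divides $g_{\mathcal A}$. Since $g_{\mathcal A}$ does not involve $c_{\max\mathcal A}$, it is zero. Then $a=0$ as well.
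\end{IEEEproof}

\begin{Example}
For $N=5$, we have $(m_0,\ldots,m_4)=(5,20,30,20,5)$. Equal-size packets require $F\ge60$, whereas Theorems \ref{thm:lower} and \ref{thm:generic} give $40\le F^*(5)\le50$.
\end{Example}

\section{A Generic Balanced Placement from Signed Solutions}\label{sec:signed}
In this section, we relax Problem 1 in two ways: chains are replaced by arbitrary paths, and the weights may be negative. For a real function $g$ on the edges, let $\dv g(X)$ be the sum of $g$ over the edges leaving $X$ minus its sum over the edges entering $X$. Note that $\dv u$ equals $1$ at $\emptyset$, equals $-1$ at $[1:N]$, and vanishes elsewhere.

\begin{Lemma}\label{lem:paths}
The following statements hold.
\begin{enumerate}
\item[(a)] A nonnegative integer function $z$ on the edges is a sum of $\sum_X(\dv z(X))^+$ path indicators.
\item[(b)] If $u$ is a nonnegative combination of $S$ path indicators, then $F^*(N)\le S$.
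\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
(a) If $z\ne0$, the tail of a lowest edge in its support has positive divergence. Start there and follow edges of the support until a vertex of negative divergence is reached. This is possible because any vertex reached with nonnegative divergence has an outgoing edge in the support. Subtracting this path lowers $\sum_X(\dv z(X))^+$ by one, and the claim follows by induction.

(b) Replace each path by a single arc from its first vertex to its last vertex, carrying the weight of the path. This gives an acyclic network with $S$ arcs, in which flow is conserved except at $\emptyset$ and $[1:N]$. As long as some arc has positive weight, there is a route of positive arcs from $\emptyset$ to $[1:N]$. Subtract the smallest weight on the route from all its arcs. Each such step preserves conservation and reduces at least one arc to zero, so there are at most $S$ steps. Every route is a chain of the lattice, and Lemma \ref{lem:flow} applies.
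\end{IEEEproof}

The next theorem is the division step. The quotients become pieces of a common size, and only the remainders have unequal sizes.

\begin{Theorem}\label{thm:signed}
Suppose that $u=\sum_{i=1}^Sw_i\mathbf 1_{P_i}$ for paths $P_i$ and arbitrary real numbers $w_i$, and that every edge lies in at most $\kappa$ of the $P_i$. Then
\[
F^*(N)\le\kappa m^*+2S.
\]
\end{Theorem}
\begin{IEEEproof}
Let $\omega=1/(\kappa m^*)$, and write $w_i=q_i\omega+r_i$ with $q_i\in\mathbb Z$ and $0\le r_i<\omega$. Define
\[
z=\frac1\omega\Big(u-\sum_ir_i\mathbf 1_{P_i}\Big)=\sum_iq_i\mathbf 1_{P_i}.
\]
The second expression shows that $z$ is integer-valued. The first shows that $z\ge0$, because the remainders on any edge $e$ add up to at most $\kappa\omega=1/m^*\le u(e)$. It also gives
\[
\sum_X(\dv z(X))^+\le\frac1\omega\Big(1+\sum_ir_i\Big)\le\kappa m^*+S .
\]
By Lemma \ref{lem:paths}(a), $\omega z$ is a sum of at most $\kappa m^*+S$ paths of weight $\omega$. Adding the $S$ paths of weights $r_i$ gives $u$, and Lemma \ref{lem:paths}(b) completes the proof.
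\end{IEEEproof}

\section{Label Design}\label{sec:label}
By Theorem \ref{thm:signed} and \eqref{eq:mstar}, it is enough to find a signed solution with $\kappa=O(1)$ and $S=O(\sqrt N\,2^N)$. We now describe such solutions without naming their paths.

\begin{Definition}[Label Design]
A \emph{label design} of width $\kappa$ assigns a multiset of real numbers, called labels, to every edge, such that
\begin{itemize}
\item[L1.] each edge has at most $\kappa$ labels;
\item[L2.] the labels of each edge $e$ add up to $u(e)$.
\end{itemize}
\end{Definition}

\begin{Definition}[Defect]
For any assignment of labels, let $a^+(X,\theta)$ and $a^-(X,\theta)$ count the labels equal to $\theta$ on the edges leaving and entering $X$, respectively. The \emph{defect} at $X$ and the \emph{total defect} are
\[
\delta(X)=\sum_\theta|a^+(X,\theta)-a^-(X,\theta)|,\qquad D=\sum_X\delta(X).
\]
\end{Definition}

\begin{Theorem}\label{thm:label}
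If there is a label design of width $\kappa$ and total defect $D$, then $F^*(N)\le\kappa m^*+D$.
\end{Theorem}
\begin{IEEEproof}
At each vertex, match as many entering labels as possible with leaving labels of the same value. Following the matches partitions all labels into paths of constant value. Each path has two unmatched ends, so there are $D/2$ paths. Give each path its value as its weight. By L1 and L2, Theorem \ref{thm:signed} applies with $S=D/2$.
\end{IEEEproof}

\begin{Example}\label{ex:shift}
Suppose that the edges leaving a vertex are indexed by $i\in[0:a-1]$, and that edge $i$ has the two labels $\theta+ti$ and $-\theta-ti$. All label sums are zero. Now replace $-\theta-ti$ by $-\theta-t(i-1)$ on every edge. Each sum becomes $t$, while the multiset of labels leaving the vertex has lost only one element and gained only one. Thus $a$ edges receive the value $t$ at a cost of at most $2$ in the defect of this vertex.
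\end{Example}

Labelling each edge by $u(e)$ alone gives defect about $N$ at most vertices, and we need $O(\sqrt N)$ on average. We will apply Example \ref{ex:shift} to about $\sqrt N$ edges at a time. This requires indices that are consecutive at \emph{both} ends of the edges. It also requires that the same labels can be used again at later levels, where $t$ is different.

\section{Balanced Placements with Order-Optimal Sub-packetization}\label{sec:construction}
This section proves the following theorem.

\begin{Theorem}\label{thm:design}
For all sufficiently large $N$, there is a label design of width $O(1)$ and total defect $O(\sqrt N\,2^N)$.
\end{Theorem}

The servers are divided into about $\sqrt N$ blocks. A pair of opposite labels travels through the blocks one after another, making $13$ steps in each. Its value encodes one checksum per block, and the steps are chosen to preserve these checksums. Along the middle step in a block, the checksum of that block agrees with the index of the edge, so that the shift of Example \ref{ex:shift} can be applied.

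Throughout this section, $N$ is sufficiently large, and
\[
\lambda=\lceil\sqrt N\,\rceil,\qquad b=\lfloor N/\lambda\rfloor\le\lambda,\qquad h=6,\qquad d=2h+1=13 .
\]
Partition $[1:N]$ into blocks $B_1,\ldots,B_b$ of sizes $\lambda_\sigma\in[\lambda:2\lambda-1]$. Identify $B_\sigma$ with $[0:\lambda_\sigma-1]$. An edge $(X,x)$ is \emph{in block $\sigma$} if $x\in B_\sigma$. Let $s_\sigma(X)$ be the sum of the elements of $X\cap B_\sigma$, and let $\langle a\rangle_\sigma\in[0:\lambda_\sigma-1]$ be the residue of an integer $a$ modulo $\lambda_\sigma$. Such checksums are familiar from constant weight codes \cite{GS}.

\subsection{Edge Indices and Admissible Paths}
For an edge $e=(X,x)$ in block $\sigma$, define its \emph{index} by
\begin{align}
L(e)&=s_\sigma(X)+|\{y\in B_\sigma\setminus X:y<x\}|\label{eq:L1}\\
&=s_\sigma(X\cup\{x\})-|\{y\in B_\sigma\cap X:y<x\}|.\label{eq:L2}
\end{align}
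The two expressions agree because the two cardinalities add up to $x$. This is essentially the numbering behind the modular matchings of Duffus, Kierstead and Snevily \cite{DKS}.

\begin{Lemma}\label{lem:interval}
For any vertex $X$ and any $\sigma$, the edges in block $\sigma$ that leave $X$ have distinct indices, which form an interval of at most $\lambda_\sigma$ integers. The same holds for the edges in block $\sigma$ that enter $X$.
\end{Lemma}
\begin{IEEEproof}
By \eqref{eq:L1}, the leaving edges have the indices $s_\sigma(X)+c$ with $0\le c<|B_\sigma\setminus X|$. By \eqref{eq:L2}, the entering edges have the indices $s_\sigma(X)-a$ with $0\le a<|B_\sigma\cap X|$.
\end{IEEEproof}

\begin{Example}
In the block $\{0,1,2\}$, the edges leaving $\{0\}$, $\{1\}$ and $\{2\}$ have the index sets $\{0,1\}$, $\{1,2\}$ and $\{2,3\}$, respectively. The same index sets appear on the edges entering $\{0,1\}$, $\{0,2\}$ and $\{1,2\}$.
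\end{Example}

\begin{Definition}[Admissible Path]
Let $P$ be a path of $d$ edges in block $\sigma$ from $X$ to $X'$. Its $(h+1)$-th edge $e$ is called its \emph{middle edge}. The path is \emph{admissible} if
\begin{equation}\label{eq:adm}
s_\sigma(X)\equiv L(e)\equiv s_\sigma(X')\pmod{\lambda_\sigma}.
\end{equation}
\end{Definition}

To count admissible paths, define for $Y\subseteq B_\sigma$
\[
\disc(Y)=\max_{\xi\in[0:\lambda_\sigma-1]}\Big|\sum_{y\in B_\sigma}\big(\mathbf 1(y\in Y)-\tfrac12\big)e^{2\pi\mathrm i\,\xi y/\lambda_\sigma}\Big|.
\]
This quantity is unchanged by complementation in $B_\sigma$, and changes by at most one when an element is added or removed. The term $\xi=0$ equals $\big||Y|-\lambda_\sigma/2\big|$. A vertex $X$ is \emph{typical} if $\disc(X\cap B_\sigma)\le\lambda^{2/3}$ for all $\sigma$, and \emph{good} if $\disc(X\cap B_\sigma)\le2\lambda^{2/3}$ for all $\sigma$. Every vertex within distance $d$ of a typical vertex is good. The following lemma is proved in the Appendix.

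\begin{Lemma}\label{lem:count}
At most $2^N/N$ vertices are not typical. Moreover, the admissible paths in block $\sigma$ satisfy the following, where $\mu=\lambda_\sigma$.
\begin{enumerate}
\item[(a)] Every edge lies in at most $d\mu^{d-3}$ of them.
\item[(b)] If $X$ is good and $y=|X\cap B_\sigma|$, then the numbers of them that start and end at $X$ are, respectively,
\[
\frac{(\mu-y)_d}{\mu^2}\big(1+O(1/\lambda)\big)\qquad\text{and}\qquad\frac{(y)_d}{\mu^2}\big(1+O(1/\lambda)\big).
\]
\item[(c)] An edge in block $\sigma$ with a typical endpoint is the middle edge of $(1+o(1))(\mu/2)^{d-1}/\mu^2$ of them.
\end{enumerate}
\end{Lemma}

\subsection{Sweeps}
The \emph{profile} of a vertex is $\prof(X)=(|X\cap B_\sigma|)_{\sigma\in[1:b]}$.

\begin{Definition}[Sweep]
A \emph{sweep} is an integer vector $\mathbf k=(k_1,\ldots,k_b)$ such that $|k_\sigma-\lambda_\sigma/2|\le3\lambda^{2/3}$ for all $\sigma$. Its \emph{layers} are
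\[
\mathcal V_\sigma(\mathbf k)=\{X:\prof(X)=\mathbf k+d\,\mathbf 1_{[1:\sigma]}\},\qquad\sigma\in[0:b],
\]
where $[1:0]$ is empty. We write $n_\sigma(\mathbf k)=|\mathcal V_\sigma(\mathbf k)|$.
\end{Definition}

For each good vertex $X$ and each $\sigma\in[0:b]$, there is exactly one sweep $\mathbf k$ with $X\in\mathcal V_\sigma(\mathbf k)$. A path of $d$ edges in block $\sigma$ that starts in $\mathcal V_{\sigma-1}(\mathbf k)$ ends in $\mathcal V_\sigma(\mathbf k)$. We say that this path \emph{belongs to} $\mathbf k$. Counting subsets gives
\begin{equation}\label{eq:ratio}
\frac{n_\sigma(\mathbf k)}{n_{\sigma-1}(\mathbf k)}=\frac{(\lambda_\sigma-k_\sigma)_d}{(k_\sigma+d)_d}.
\end{equation}

We would like each sweep to carry a fixed number of paths, with $\Theta(\lambda)$ of them at each vertex. The layer sizes drift, so this number must occasionally be reset. The next lemma, also proved in the Appendix, shows that resets are rare.

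\begin{Lemma}\label{lem:reset}
For every sweep $\mathbf k$, there are a set $\Gamma(\mathbf k)$ with $\{0,b\}\subseteq\Gamma(\mathbf k)\subseteq[0:b]$ and positive numbers $T_1(\mathbf k),\ldots,T_b(\mathbf k)$ such that
\begin{enumerate}
\item[(a)] $T_\sigma(\mathbf k)=T_{\sigma+1}(\mathbf k)$ for all $\sigma\in[0:b]\setminus\Gamma(\mathbf k)$;
\item[(b)] both $T_\sigma(\mathbf k)/n_{\sigma-1}(\mathbf k)$ and $T_\sigma(\mathbf k)/n_\sigma(\mathbf k)$ are at least $20\lambda$ and at most $O(\lambda)$;
\item[(c)] $\sum_{\mathbf k}\sum_{\sigma\in\Gamma(\mathbf k)}n_\sigma(\mathbf k)=O(2^N)$.
\end{enumerate}
\end{Lemma}

\subsection{Selection of Paths}
We use the following form of the theorem of Beck and Fiala \cite{BF}. Suppose that the elements of a finite set have weights in $[0,1]$, and that each element belongs to at most $\Delta$ members of a given family of subsets. Then the weights can be rounded to $\{0,1\}$ so that the total weight of each member changes by at most $\Delta$.

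\begin{Lemma}\label{lem:select}
There is a set of admissible paths starting at good vertices, called \emph{selected}, with the following properties.
\begin{enumerate}
\item[P1.] Every edge lies in $O(1)$ selected paths.
\item[P2.] Every edge with a typical endpoint is the middle edge of a selected path.
\item[P3.] Let $\mathrm{out}_\sigma(X)$ and $\mathrm{in}_\sigma(X)$ count the selected paths in block $\sigma$ that start and end at $X$, respectively. If $X$ is typical, then
\begin{align*}
\mathrm{out}_\sigma(X)&=T_\sigma(\mathbf k)/n_{\sigma-1}(\mathbf k)+O(1)&&\text{when }X\in\mathcal V_{\sigma-1}(\mathbf k),\\
\mathrm{in}_\sigma(X)&=T_\sigma(\mathbf k)/n_\sigma(\mathbf k)+O(1)&&\text{when }X\in\mathcal V_\sigma(\mathbf k).
\end{align*}
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
Call an admissible path a \emph{candidate} if it starts at a good vertex. Give a candidate in block $\sigma$ that belongs to $\mathbf k$ the weight
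\[
w_\sigma(\mathbf k)=\frac{T_\sigma(\mathbf k)}{n_{\sigma-1}(\mathbf k)}\cdot\frac{\lambda_\sigma^2}{(\lambda_\sigma-k_\sigma)_d}.
\]
By Lemma \ref{lem:reset}(b), this is $\Theta(\lambda^{3-d})$, and hence at most $1$. We first verify fractional versions of the three properties.
\begin{itemize}
\item By Lemma \ref{lem:count}(a), the candidates containing a given edge have total weight $O(1)$.
\item Let $e$ be an edge in block $\sigma$ with a typical endpoint. All admissible paths with middle edge $e$ are candidates, and they belong to the same sweep $\mathbf k$. By Lemmas \ref{lem:count}(c) and \ref{lem:reset}(b), their total weight is
\[
(1+o(1))\frac{T_\sigma(\mathbf k)}{n_{\sigma-1}(\mathbf k)}\cdot\frac2{\lambda_\sigma}\ge20-o(1).
\]
\item Let $X$ be typical. All admissible paths that start or end at $X$ are candidates. If $X\in\mathcal V_{\sigma-1}(\mathbf k)$, then by Lemma \ref{lem:count}(b), those in block $\sigma$ that start at $X$ have total weight $(1+O(1/\lambda))T_\sigma(\mathbf k)/n_{\sigma-1}(\mathbf k)$. If $X\in\mathcal V_\sigma(\mathbf k)$, then by Lemma \ref{lem:count}(b) and \eqref{eq:ratio}, those in block $\sigma$ that end at $X$ have total weight $(1+O(1/\lambda))T_\sigma(\mathbf k)/n_\sigma(\mathbf k)$. Both error terms are $O(1)$ by Lemma \ref{lem:reset}(b).
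\end{itemize}

Now form the following sets of candidates: those containing a given edge, those having a given middle edge, those in a given block with a given first vertex, and those in a given block with a given last vertex. Each candidate lies in $d+3=16$ of these sets. Apply the Beck--Fiala theorem and select the candidates rounded to $1$. Each of the above totals changes by at most $16$, which gives P1--P3.
\end{IEEEproof}

\subsection{Construction of the Label Design}
In a sweep $\mathbf k$, the middle edge of every path in block $\tau$ has the same level
\[
j_\tau(\mathbf k)=k_1+\cdots+k_b+d(\tau-1)+h .
\]
This number is $N/2+O(N^{5/6})$, so it lies in $[0:N-1]$. Define
\begin{equation}\label{eq:theta}
\theta_{\mathbf k}(X)=\sum_{\tau=1}^b u_{j_\tau(\mathbf k)}\,\langle s_\tau(X)\rangle_\tau .
\end{equation}
If a selected path $P$ from $X$ to $X'$ belongs to $\mathbf k$, then $\theta_{\mathbf k}(X)=\theta_{\mathbf k}(X')$ by \eqref{eq:adm}. Denote this common value by $\theta(P)$. The labels are assigned in three steps.

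\textbf{Step 1:} For each selected path $P$, put the two labels $\theta(P)$ and $-\theta(P)$ on every edge of $P$.

\textbf{Step 2:} For each edge $e$ that is the middle edge of some selected path, fix one such path $P_e$. On $e$, replace one label $-\theta(P_e)$ by $-\theta(P_e)+u(e)$.

\textbf{Step 3:} On each edge $e$ not treated in Step 2, put one more label $u(e)$.

\begin{IEEEproof}[Proof of Theorem \ref{thm:design}]
After Step 1, the labels of every edge add up to zero. Steps 2 and 3 raise this sum to $u(e)$, so L2 holds. By P1, L1 holds with some $\kappa=O(1)$. It remains to bound the defect. Fix a typical vertex $X$.

\emph{Defect after Step 1.} A selected path having $X$ as an interior vertex contributes the same labels to an entering edge and to a leaving edge. For $\sigma\in[0:b]$, let $\mathbf k$ be the sweep with $X\in\mathcal V_\sigma(\mathbf k)$. The selected paths in block $\sigma$ that end at $X$ and those in block $\sigma+1$ that start at $X$ all belong to $\mathbf k$. Hence they all carry the same two labels $\pm\theta_{\mathbf k}(X)$. With $\mathrm{in}_0(X)=\mathrm{out}_{b+1}(X)=0$, the defect at $X$ is therefore at most
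\[
2\sum_{\sigma=0}^b\big|\mathrm{in}_\sigma(X)-\mathrm{out}_{\sigma+1}(X)\big|.
\]
If $\sigma\notin\Gamma(\mathbf k)$, the corresponding term is $O(1)$ by P3 and Lemma \ref{lem:reset}(a). Otherwise, it is $O(\lambda)$ by P3 and Lemma \ref{lem:reset}(b). Let $\gamma(X)$ be the number of terms of the second kind. Then the defect after Step 1 is $O(b+\lambda\gamma(X))$.

\emph{Effect of Step 2.} Fix $\sigma$ and consider the edges $e$ in block $\sigma$ that leave $X$. By P2, all of them are treated in Step 2. The first vertices of the paths $P_e$ have the same profile, so these paths belong to one sweep $\mathbf k$. The first vertices also agree with $X$ outside $B_\sigma$. By \eqref{eq:adm} and \eqref{eq:theta},
\[
\theta(P_e)=\theta'+t\,\langle L(e)\rangle_\sigma,
\]
where $t=u_{j_\sigma(\mathbf k)}=u(e)$ and $\theta'$ do not depend on $e$. By Lemma \ref{lem:interval}, the residues $\langle L(e)\rangle_\sigma$ are distinct, and they form a union $J$ of at most two intervals of integers. On these edges, Step 2 replaces the labels
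\[
\{-\theta'-ti:i\in J\}\qquad\text{by}\qquad\{-\theta'-t(i-1):i\in J\}.
\]
The symmetric difference of these two sets has at most four elements. The same argument applies to the edges in block $\sigma$ that enter $X$, using the second statement of Lemma \ref{lem:interval}. Summing over $\sigma$, Step 2 increases the defect at $X$ by at most $8b$.

\emph{Total defect.} By P2, Step 3 does not affect any edge incident with $X$. Thus $\delta(X)=O(b+\lambda\gamma(X))$ for every typical $X$. Any other vertex is incident with $N$ edges, so its defect is at most $\kappa N$. By Lemma \ref{lem:reset}(c), the sum of $\gamma(X)$ over the typical vertices is $O(2^N)$. Together with the first statement of Lemma \ref{lem:count}, this yields
\[
D\le O(b2^N)+O(\lambda2^N)+\kappa N\cdot\frac{2^N}N=O(\sqrt N\,2^N),
\]
as required.
\end{IEEEproof}

\subsection{Optimality of Sub-packetization}
\begin{Theorem}\label{thm:main}
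There is an absolute constant $C$ such that
\[
\big(\sqrt{2/\pi}-o(1)\big)\sqrt N\,2^N\le F^*(N)\le C\sqrt N\,2^N .
\]
In particular, the smallest biased min-wise independent family of permutations of $N$ elements has size $\Theta(\sqrt N\,2^N)$.
\end{Theorem}
\begin{IEEEproof}
The lower bound is Theorem \ref{thm:lower}. For large $N$, the upper bound follows from Theorems \ref{thm:label} and \ref{thm:design} and \eqref{eq:mstar}. The finitely many remaining values of $N$ are covered by $F^*(N)\le N!$ after enlarging $C$.
\end{IEEEproof}

The same placement supports replication. Recall that with $K$ files stored uncoded and total normalized storage $M$, where $M$ is an integer, the SC-PIR capacity is $(1+1/M+\cdots+1/M^{K-1})^{-1}$ \cite{Attia}.

\begin{Corollary}\label{cor:pir}
For any $M\in[2:N]$ and any number of files, there is a storage rule with sub-packetization $O((M-1)\sqrt N\,2^N)$ having the following properties for every active set $\mathcal A$ with $|\mathcal A|\ge M$.
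\begin{enumerate}
\item Each active server stores exactly a fraction $M/|\mathcal A|$ of each file, and the SC-PIR capacity is achieved.
\item If $|\mathcal A|>M$ and a server leaves, then only the packets of that server are copied, each to one new server.
\end{enumerate}
\end{Corollary}
\begin{IEEEproof}
Partition every file according to a balanced placement from Theorem \ref{thm:main}, and store part $i$ at the first $M$ active servers in the order $\pi_i$. The second property is immediate. By Lemma \ref{lem:flow}, the load of $x\in\mathcal A$ is the sum of $u(X,x)$ over all $X\not\ni x$ with $|X\cap\mathcal A|<M$. This is the probability that $x$ is among the first $M$ elements of $\mathcal A$ in a uniformly random order, namely $M/|\mathcal A|$. (This consequence of min-wise independence is due to Broder and Mitzenmacher \cite{BM}.) As in \cite{ZYTM}, retrieve each part separately from its $M$ servers by the scheme of Tian, Sun and Chen \cite{TSC}. That scheme splits the part into $M-1$ packets and attains the rate stated above.
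\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}
We showed that exact min-wise independence with unequal probabilities requires, and can be achieved with, $\Theta(\sqrt N\,2^N)$ permutations. Equivalently, this is the optimal sub-packetization of an exactly balanced placement that moves data only when necessary. The proof reduces a signed solution modulo a common packet size, and obtains the signed solution from a label design of small defect. The constant in the upper bound is large and has not been optimized. The leading constant of $F^*(N)$ remains open, as does the optimality of Corollary \ref{cor:pir}.

\section*{Appendix}
We use Hoeffding's inequality \cite{Hoeffding}. If $Z$ is a sum of independent variables of mean zero that take values in intervals of lengths $c_1,c_2,\ldots$, then $\Pr(|Z|>t)\le2\exp(-2t^2/\sum_ic_i^2)$.

\subsection{Proof of Lemma \ref{lem:count}}
Let $X$ be a uniformly random vertex. For fixed $(\sigma,\xi)$, the real and imaginary parts of the sum in the definition of $\disc(X\cap B_\sigma)$ are sums of fewer than $2\lambda$ independent variables of mean zero, each with range of length at most one. Each part exceeds $\lambda^{2/3}/2$ in absolute value with probability at most $2\exp(-\lambda^{1/3}/4)$. There are $N$ pairs $(\sigma,\xi)$. Hence $X$ fails to be typical with probability at most $4N\exp(-\lambda^{1/3}/4)\le1/N$.

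Now fix $\sigma$. All congruences below are modulo $\mu=\lambda_\sigma$. We refer to the elements added before and after the middle edge of a path as its \emph{first half} and its \emph{second half}. Each is an ordered $h$-tuple.

\emph{Proof of (a).} Fix the position of the given edge in the path. Suppose that it precedes the middle edge. There are at most $\mu^{h-1}$ choices for the rest of the first half, and these determine the first vertex and the tail of the middle edge. By \eqref{eq:adm} and Lemma \ref{lem:interval}, there is then at most one choice for the middle edge. The sum of the second half is now prescribed modulo $\mu$, which leaves at most $\mu^{h-1}$ choices. The case of an edge after the middle edge is symmetric. If the given edge is the middle edge, then the sums of both halves are prescribed. So each of the $d$ positions gives at most $\mu^{2h-2}=\mu^{d-3}$ paths.

\emph{An equidistribution estimate.} Let $Y\subseteq B_\sigma$ satisfy $\disc(Y)\le3\lambda^{2/3}$, so that $|Y|=(1+o(1))\mu/2$. We claim that for every $g$, the number of ordered $h$-tuples of distinct elements of $Y$ with sum congruent to $g$ is
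\begin{equation}\label{eq:equi}
\frac{(|Y|)_h}{\mu}\big(1+O(1/\lambda)\big).
\end{equation}
If repetitions are allowed, the number equals
\[
\frac1\mu\sum_{\xi=0}^{\mu-1}e^{-2\pi\mathrm i\,\xi g/\mu}\Big(\sum_{y\in Y}e^{2\pi\mathrm i\,\xi y/\mu}\Big)^h=\frac{|Y|^h}\mu+O(\lambda^{2h/3}),
\]
because the inner sum has absolute value at most $\disc(Y)$ for $\xi\ne0$. Since $h=6$, the main term is $\Theta(\lambda^5)$ and the error is $O(\lambda^4)$. At most $\binom h2\mu^{h-2}=O(\lambda^4)$ tuples with the given sum contain a repetition. Finally, $|Y|^h=(|Y|)_h(1+O(1/\lambda))$, which proves \eqref{eq:equi}. The estimate applies to $X\cap B_\sigma$ and to $B_\sigma\setminus X$ for every vertex $X$ within distance $d$ of a good vertex.

\emph{Proof of (b).} Consider the paths starting at $X$. First choose the value $c\in[0:\mu-y-h-1]$ of the cardinality in \eqref{eq:L1} for the middle edge. The first congruence in \eqref{eq:adm} then says that the first half has sum congruent to $-c$. The first half and $c$ determine the middle edge. The second congruence in \eqref{eq:adm} prescribes the sum of the second half, which is chosen from the $\mu-y-h-1$ remaining elements of the block. Applying \eqref{eq:equi} twice gives
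\[
(\mu-y-h)\cdot\frac{(\mu-y)_h}\mu\cdot\frac{(\mu-y-h-1)_h}\mu\big(1+O(1/\lambda)\big)=\frac{(\mu-y)_d}{\mu^2}\big(1+O(1/\lambda)\big).
\]
For the paths ending at $X$, first choose the value $a\in[0:y-h-1]$ of the cardinality in \eqref{eq:L2} for the middle edge. The second half consists of elements of $X\cap B_\sigma$ with sum congruent to $-a$. Together with $a$, it determines the middle edge. The first half has a prescribed sum and is chosen from $y-h-1$ elements. This gives the same expression with $y$ in place of $\mu-y$.

\emph{Proof of (c).} Let the edge be $(X,x)$, and let $y=|X\cap B_\sigma|$. The first half is chosen from $X\cap B_\sigma$ and the second half from $B_\sigma\setminus(X\cup\{x\})$, each with a prescribed sum. By \eqref{eq:equi}, the number of choices is
\[
\frac{(y)_h(\mu-y-1)_h}{\mu^2}\big(1+O(1/\lambda)\big)=(1+o(1))\frac{(\mu/2)^{d-1}}{\mu^2}.
\]
This completes the proof.\hfill$\blacksquare$

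\subsection{Proof of Lemma \ref{lem:reset}}
For a vector $\mathbf k$ and an interval $I\subseteq[1:b]$, put
\[
\phi_\sigma(\mathbf k)=\frac{k_\sigma-\lambda_\sigma/2}{\lambda_\sigma},\qquad\Phi_I(\mathbf k)=\sum_{\sigma\in I}\phi_\sigma(\mathbf k).
\]
For a sweep, $|\phi_\sigma|\le3\lambda^{-1/3}$. By \eqref{eq:ratio},
\[
\ln\frac{n_\sigma}{n_{\sigma-1}}=d\ln\frac{1-2\phi_\sigma}{1+2\phi_\sigma}+O(1/\lambda)=-4d\phi_\sigma+O(|\phi_\sigma|^3+1/\lambda)=-4d\phi_\sigma+O(1/\lambda).
\]
Since $b\le\lambda$, it follows that
\begin{equation}\label{eq:drift}
\ln\frac{n_\tau(\mathbf k)}{n_\sigma(\mathbf k)}=-4d\,\Phi_{[\sigma+1:\tau]}(\mathbf k)+O(1),\qquad0\le\sigma<\tau\le b.
\end{equation}

We control the right-hand side by a standard dyadic decomposition. A \emph{dyadic interval} is a set $I=[a2^r+1:(a+1)2^r]\subseteq[1:b]$ with integers $a,r\ge0$. If $r\ge1$, its \emph{midpoint} is $a2^r+2^{r-1}$. Call $I$ \emph{bad} for $\mathbf k$ if $r\ge1$ and
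\[
|\Phi_I(\mathbf k)|>(d+1)(|I|/\lambda)^{1/4}.
\]
Let $\Gamma(\mathbf k)$ consist of $0$, $b$ and the midpoints of all bad intervals. For consecutive elements $p<q$ of $\Gamma(\mathbf k)$, define
\[
T_\sigma(\mathbf k)=20\lambda\max_{\tau\in[p:q]}n_\tau(\mathbf k),\qquad\sigma\in[p+1:q].
\]
Then (a) and the lower bounds in (b) hold by definition.

Any interval $J\subseteq[p+1:q]$ is a disjoint union of dyadic intervals, with at most two of each length. None of them is bad, since its midpoint would lie strictly between $p$ and $q$. Therefore,
\[
|\Phi_J(\mathbf k)|\le6\lambda^{-1/3}+2(d+1)\sum_{r\ge1:\,2^r\le b}(2^r/\lambda)^{1/4}=O(1).
\]
By \eqref{eq:drift}, the numbers $n_p(\mathbf k),\ldots,n_q(\mathbf k)$ are within a constant factor of each other. This proves the upper bounds in (b).

The sum in (c) counts the pairs $(X,\sigma)$ for which some sweep $\mathbf k$, necessarily unique, satisfies $X\in\mathcal V_\sigma(\mathbf k)$ and $\sigma\in\Gamma(\mathbf k)$. The values $\sigma\in\{0,b\}$ contribute at most $2\cdot2^N$. For any other such pair, $\sigma$ is the midpoint of an interval $I$ that is bad for $\mathbf k$. The vectors $\prof(X)$ and $\mathbf k$ differ by at most $d$ in each coordinate, and $|I|\le\lambda$. Hence
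\[
|\Phi_I(\prof(X))|\ge|\Phi_I(\mathbf k)|-d|I|/\lambda>(|I|/\lambda)^{1/4}.
\]
For a uniformly random $X$, the quantity $\Phi_I(\prof(X))$ is a sum of independent variables of mean zero, whose squared ranges add up to $\sum_{\tau\in I}1/\lambda_\tau\le|I|/\lambda$. So the last inequality holds with probability at most
\[
2\exp\big(-2\sqrt{\lambda/|I|}\,\big)\le3(|I|/\lambda)^2,
\]
where we used $e^{-t}\le24/t^4$ for $t>0$. There are at most $b/2^r$ dyadic intervals of length $2^r$. Consequently, the sum in (c) is at most
\[
2^N\Big(2+3\sum_{r\ge1:\,2^r\le b}\frac b{2^r}\cdot\frac{4^r}{\lambda^2}\Big)\le2^N\Big(2+\frac{6b^2}{\lambda^2}\Big)\le8\cdot2^N .
\]
This completes the proof.\hfill$\blacksquare$

\end{document}
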